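# Radial balanced metrics on the Kepler ball and the unit ball: existence, uniqueness and boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bommier-Hato, Engliš and Youssfi proved that the unit ball of the two-dimensional Kepler manifold has no radial balanced metric with boundary exponent 3 that is real-analytic up to the boundary. We show that radial balanced metrics nevertheless exist, in every dimension $n\ge2$ and for every exponent $\alpha>n$. For $\alpha=n+1$ we classify them, and we prove that all are $C^1$ and none is $C^\infty$ up to the boundary. The same method gives a continuum of balanced metrics with the same boundary asymptotics on the unit ball of $\mathbb C^n$ for large $n$. This disproves the uniqueness part of a conjecture of Engliš.

## 1. Introduction

Let $X$ be either the unit ball $\mathbb B^n\subset\mathbb C^n$, $n\ge1$, or the Kepler ball
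$$\mathbb M^n=\{z\in\mathbb C^{n+1}: z\cdot z=0,\ 0<|z|<1\},\qquad n\ge2 .$$
A radial Kähler metric $\omega=\frac i2\partial\bar\partial\log F(|z|^2)$ on $X$ is *balanced* if the reproducing kernel of $L^2_{\rm hol}(X,F^{-1}\omega^n)$ equals $cF(|z|^2)$ on the diagonal, for some $c>0$.

Throughout, $\alpha>n$. The metric has *type* $\alpha$ if $(1-t)^\alpha F(t)$ has a finite positive limit as $t\to1$. We normalize this limit to be 1. In terms of $f=F^{-1/\alpha}$, this says that $f(1)=0$ and $f'(1)=-1$. The setting of [BEY] is $\alpha=n+1$, with $u=f(|z|^2)$.

For a balanced metric, $F(t)=\sum_{k\ge m}a_kt^k$ with all $a_k>0$ (see §2). We call the integer $m\ge0$ the *order*. On $\mathbb B^n$ the order is always 0, and $m=0$ is understood in all statements about $\mathbb B^n$.

### Previous results

Engliš [E1] conjectured that each smoothly bounded strictly pseudoconvex domain $\Omega\subset\mathbb C^n$ has, for each $\alpha>n$, a unique balanced metric whose potential $\Phi$ satisfies $e^{-\Phi}\asymp\operatorname{dist}(\cdot,\partial\Omega)^\alpha$. Uniqueness is listed as open even for the disc in [BEY16, §5]. For radial metrics on the disc with $\alpha=2$, he proved uniqueness assuming a full boundary expansion [E2]. Greco and Loi [GL] treated a related problem with a fixed volume form.

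For $\mathbb M^2$ and $\alpha=3$, Bommier-Hato, Engliš and Youssfi [BEY] determined the possible boundary Taylor series of the weight of a solution $f\in C^\infty(0,1]$. They excluded solutions that are real-analytic at 1, and showed that a solution with a power-logarithmic expansion must be smooth. They left open whether smooth solutions, or any solutions, exist.

Explicit nonhomogeneous balanced metrics are known on certain Hartogs domains [FT] and on ball bundles over the Riemann sphere [F].

### New results

**Theorem 1 (existence).** For every $n\ge2$, every real $\alpha>n$ and every $m\ge0$, there is a radial balanced metric of type $\alpha$ and order $m$ on $\mathbb M^n$. Every such metric has $f\in C^1(0,1]$.

**Theorem 2 (uniqueness).** Suppose that
$$\alpha\le n+1\qquad\text{or}\qquad n\sum_{j=1}^n\frac1{\alpha-j}\le2\pi. \tag{U}$$
Then $X$ has exactly one radial balanced metric of type $\alpha$ and order $m$.

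Condition (U) holds for all $\alpha>n$ when $n\le3$. In particular, $F=(1-t)^{-\alpha}$ is the only radial solution of type $\alpha$ on the disc, for every $\alpha>1$.

**Theorem 3 (smooth solutions).** Let $\alpha>n$ be an integer. The radial balanced metrics of type $\alpha$ with $f\in C^\infty(0,1]$ are exactly the following:

- $F=(1-t)^{-\alpha}$ on $\mathbb B^n$;
- $F=t^m(1-t)^{-4m}$ on $\mathbb M^2$, when $\alpha=4m$.

Since $\mathbb M^2$ is a punctured disc bundle over the Riemann sphere, the second family is of the kind studied in [F]. What is new is that there are no others.

**Theorem 4 (non-uniqueness).** Let $n$ be sufficiently large and $\alpha=2n$. Then $X$ has a continuum of distinct radial balanced metrics of type $\alpha$ and order $m$. In particular, the uniqueness part of Engliš's conjecture fails for $\mathbb B^n$.

Theorems 1–3 settle the problem of [BEY] in all dimensions.

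**Corollary.** Let $n\ge2$ and $\alpha=n+1$. The balanced functions $u=f(|z|^2)$ on $\mathbb M^n$ with $f(1)=0$ and $f'(1)=-1$ form a sequence $f_0,f_1,f_2,\dots$, where $f_m\asymp t^{-m/(n+1)}$ as $t\to0$. Exactly one of them, $f_0$, is smooth on $[0,1)$. All are $C^1$ up to $t=1$, and none is $C^\infty$ up to $t=1$.

We do not treat non-radial metrics, nor existence on general domains.

The existence proof is an infinite-mass version of the martingale Schrödinger bridge problem (see [NW]), and it uses Csiszár's entropy projection [C]. The last step of the uniqueness proof is the usual convexity argument for balanced metrics [D]. The mechanism behind Theorem 4 is analogous to the dimension-dependent fixed points of the Berezin transform found by Ahern, Flores and Rudin [AFR].

## 2. Reduction to a problem about sequences

Write $(x)_j=x(x+1)\cdots(x+j-1)$. The dimension of the space of homogeneous polynomials of degree $k$ on $X$ is a constant multiple of the monic polynomial
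$$P(k)=(k+1)_{n-1}\quad\text{on }\mathbb B^n,\qquad P(k)=\tfrac12\big[(k+1)_{n-1}+(k)_{n-1}\big]\quad\text{on }\mathbb M^n.$$
Put
$$\kappa=\frac{\alpha^n\Gamma(\alpha-n)}{\Gamma(\alpha)}>1,\qquad w_k=\kappa P(k),\qquad d\nu=y^{n-1}dy\ \text{ on }(m,\infty).$$
By convexity of $y^{n-1}$,
$$w_k>\nu([k,k+1]). \tag{1}$$

Let $t=e^{-L}$ and $F_j(L)=(-d/dL)^jF(e^{-L})$. Define $y=F_1/F_0$ and
$$W=-\frac{y^{n-1}y'}{F_0}=\Psi(F_0,F_1,F_2):=\frac{F_1^{n-1}(F_0F_2-F_1^2)}{F_0^{n+2}},\qquad I_k=\int_0^\infty e^{-kL}W\,dL .$$
Up to a constant, $F^{-1}\omega^n$ is $W\,dL$ times the invariant measure on $\{|z|=1\}$. The orthogonal decomposition into homogeneous polynomials shows that the reproducing kernel on the diagonal is a constant multiple of
$$\sum_{k\ge0,\ I_k<\infty}\frac{P(k)}{I_k}\,t^k. \tag{2}$$
These facts are classical for $\mathbb B^n$; for $\mathbb M^n$ see [BEY, §2]. The indices with $I_k<\infty$ form a half-line $k\ge m$. On $\mathbb B^n$ we have $m=0$, because $F(0)>0$.

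Let $\mathcal A$ be the set of positive sequences $(a_k)_{k\ge m}$ with $a_k=k^{\alpha-1}(1+o(1))/\Gamma(\alpha)$. Let $\mathcal A'$ be the subset on which the $o(1)$ is $O(k^{-1/2})$. For $a\in\mathcal A$ set $F=\sum a_kt^k$ and $M_k(a)=a_kI_k$. Comparing sums with integrals gives, as $L\to0$ and $k\to\infty$,
$$F_j\sim(\alpha)_jL^{-\alpha-j},\quad W\sim\alpha^nL^{\alpha-n-1},\quad I_k\sim\alpha^n\Gamma(\alpha-n)k^{n-\alpha},\quad M_k(a)\sim\kappa k^{n-1}. \tag{3}$$
A relative error $O(k^{-\delta})$ in $a_k$, with $0<\delta\le1$, gives relative errors $O(L^\delta)$ and $O(k^{-\delta})$ in (3).

**Lemma 5.** Radial balanced metrics of type $\alpha$ and order $m$ correspond bijectively to the solutions $a\in\mathcal A$ of $M(a)=w$. They all have $f\in C^1(0,1]$.

*Proof.* For a balanced metric, (2) gives $a_k=CP(k)/I_k$, which is nondecreasing. Karamata's Tauberian theorem for monotone coefficients [Fe, XIII.5, Theorem 5] turns $F\sim(1-t)^{-\alpha}$ into $a\in\mathcal A$. Then (3) forces $C=\kappa$.

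Conversely, let $a\in\mathcal A$ solve $M(a)=w$. The numbers $y$ and $-y'$ are the mean and variance of the distribution $a_ke^{-kL}/F_0$. They are positive, and $a_1>0$ if $m=0$, so $\omega$ is Kähler. If $m\ge1$, then $W\asymp e^{(m-1)L}$ as $L\to\infty$, so $I_k=\infty$ for $k<m$. Hence (2) is a multiple of $F$.

The metric determines the normalized $F$, since radial pluriharmonic functions are constant. Finally, $df/dL=yF_0^{-1/\alpha}/\alpha\to1$ by (3). ∎

As $L$ increases from 0 to $\infty$, $y$ decreases from $\infty$ to $m$. Let $p^a(y)$ be the distribution $p^a_k=a_ke^{-kL}/F_0(L)$ whose mean is $y$. Then
$$M_k(a)=\int p^a_k(y)\,d\nu(y).$$
We will use the following immediate estimates:
$$p_k^a(y)\asymp y^{-\alpha}\ \ (y\to\infty),\qquad p^a_k(y)\asymp(y-m)^{k-m}\ \ (y\to m)\qquad\text{for fixed }k; \tag{4}$$
$$p_k^a(y)\asymp1/y\qquad\text{for large $y$ and }k\asymp y. \tag{5}$$

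## 3. Linearization at infinity

Put $r=2\alpha-n-1$. By (3) and homogeneity,
$$\partial_j\Psi(F_0,F_1,F_2)=L^{r+j}(c_j+o(1))\qquad(L\to0,\ j=0,1,2), \tag{6}$$
where $c_j=\partial_j\Psi(1,\alpha,\alpha(\alpha+1))$. Explicitly,
$$c_0=\alpha^n(\alpha-n-1),\qquad c_1=\alpha^{n-1}(n-1-2\alpha),\qquad c_2=\alpha^{n-1}.$$
Define $G_0(u)=u^\alpha(1+u)^{n-2\alpha}$ and
$$G(u)=-\frac{G_0(u)}{\alpha^n\Gamma(\alpha)\Gamma(\alpha-n)}\sum_{j=0}^2c_j\Gamma(2\alpha-n+j)\Big(\frac u{1+u}\Big)^j,\qquad T\beta(x)=\int_0^\infty G(u)\beta(ux)\frac{du}u .$$
We have $\sum_jc_j(\alpha-s)_j=-\alpha^{n-1}(\alpha+s(n-s))$. The beta integral therefore gives $Tx^{-s}=b(s)x^{-s}$ for $n-\alpha<\operatorname{Re}s<\alpha$, where
$$b(s)=\Big(1+\frac{s(n-s)}\alpha\Big)\frac{\Gamma(\alpha-s)\Gamma(\alpha-n+s)}{\Gamma(\alpha)\Gamma(\alpha-n)}. \tag{7}$$
Note that $b(0)=1$. By Stirling's formula, $b$ decays exponentially in each closed substrip. Hence $1-b$ has finitely many zeros in each closed substrip.

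We identify a sequence $(\beta_k)_{k\ge m}$ with the step function $\beta(x)=\beta_{[x]}$ on $(0,\infty)$, where $[x]=\max(m,\lfloor x\rfloor)$.

**Lemma 6.** Let $a\in\mathcal A$, let $\beta_k\to0$, and put $\Delta_k=\log\big(M_k(ae^\beta)/M_k(a)\big)$. For $x\ge m+1$,
$$|\Delta(x)-\beta(x)+T\beta(x)|\le\int_0^\infty\eta(x,u)\,G_0(u)\,|\beta(ux)-\beta(x)|\frac{du}u, \tag{8}$$
where $\eta$ is bounded and $\eta(x,u)\to0$ as $x\to\infty$ for each $u$.

If $a\in\mathcal A'$ and $\beta_k=O(k^{-\sigma})$ with $\frac12\le\sigma\le\frac n2$, then the left side of (8) is $O(x^{-\sigma-1/2})$.

*Proof.* Let $a^\tau=ae^{\tau\beta}$ for $0\le\tau\le1$. The estimates (3) and (6) are uniform in $\tau$, and $\partial_j\Psi=O(e^{2mL})$ as $L\to\infty$. For $k>m$ we may therefore differentiate under the integral:
$$\frac d{d\tau}\log M_k(a^\tau)=\beta_k-\sum_{l\ge m}T_\tau(k,l)\beta_l,\qquad T_\tau(k,l)=-\frac{a^\tau_l}{I_k}\sum_{j=0}^2l^j\int_0^\infty e^{-(k+l)L}\partial_j\Psi\,dL .$$
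Here $I_k$ and $\partial_j\Psi$ are evaluated at $a^\tau$. Since $\Psi$ is homogeneous of degree $-1$, Euler's identity gives $\sum_lT_\tau(k,l)=1$.

Let $k=[x]$ and $S_l=\{u>0:[ux]=l\}$. Since also $\int G\,du/u=1$,
$$\Delta(x)-\beta(x)+T\beta(x)=\int_0^1\sum_l\Big(\int_{S_l}G\frac{du}u-T_\tau(k,l)\Big)(\beta_l-\beta_k)\,d\tau .$$

For $l>m$, (3) and (6) give
$$T_\tau(k,l)=l^{-1}\big(G(l/k)+\epsilon_{kl}\,G_0(l/k)\big),$$
where $\epsilon_{kl}$ is bounded and tends to 0 as $\min(k,l)\to\infty$. The integral $\int_{S_l}G\,du/u$ has the same form, with $\epsilon_{kl}=O(1/k+1/l)$. Moreover $\int_{S_l}G_0\,du/u\asymp l^{-1}G_0(l/k)$.

For $l=m$, both terms are $O(k^{-\alpha})$, and $\int_{S_m}G_0\,du/u\asymp k^{-\alpha}$. This proves (8).

Under the additional hypotheses, $\epsilon_{kl}=O(k^{-1/2}+l^{-1/2})$, so we may take $\eta\le Cx^{-1/2}(1+u^{-1/2})$. Also $|\beta(ux)-\beta(x)|\le Cx^{-\sigma}(1+u^{-\sigma})$. The resulting integral converges because $\sigma+\frac12\le n<\alpha$. ∎

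## 4. Existence

For probability vectors $p,q$, the relative entropy is
$$H(q|p)=\sum_kp_k\,\varphi(q_k/p_k),\qquad \varphi(u)=u\log u-u+1 .$$
We have $0\le\varphi(u)\le(u-1)^2$ and Pinsker's inequality $\|q-p\|_1^2\le2H(q|p)$.

We also use the following case of Strassen's theorem [S]. Let $\mu,\mu'$ be compactly supported finite positive measures on $\mathbb R$ with equal masses and equal first moments. Suppose that $\int(j-x)_+d\mu\le\int(j-x)_+d\mu'$ for all real $j$. Then $\mu'=\int\pi(x)\,d\mu(x)$ for a measurable family of probability measures $\pi(x)$ with mean $x$.

**Proposition 7.** Let $a^0\in\mathcal A$ satisfy $M_k(a^0)=w_k(1+O(k^{-\sigma}))$ for some $\sigma>n/2$. Then $M(a)=w$ has a solution with $a_k=a_k^0(1+O(k^{-n/2}))$.

*Proof.* We may assume $\sigma<n$. Write $p^0=p^{a^0}$, $w^0=M(a^0)$ and $D^2U_j=U_{j+1}-2U_j+U_{j-1}$.

A *kernel* will mean a measurable family of probability vectors $(q_k(y))_{k\ge m}$ with mean $y$ for almost every $y>m$. Its *marginal* is the sequence $\int q_k\,d\nu$. Steps 1 and 2 construct a kernel with marginal $w$ and finite entropy relative to $p^0$.

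**Step 1: correcting the tail.** Put $U_j=\sum_k(j-k)_+(w_k-w^0_k)$. Then $D^2U_j=w_j-w_j^0$, and the $i$-th differences of $U$ are $O(j^{n+1-\sigma-i})$ for $i=0,1,2$.

Choose $\chi\in C_c^\infty(1,2)$ with $\int\chi(u)u^{n-1}du=1$. Choose a smooth $\psi$ equal to 0 on $(-\infty,\frac12]$ and to 1 on $[1,\infty)$. For a large integer $J$ define
$$q^1_k(y)=p^0_k(y)+D_k^2\big[\psi(k/J)\,U_k\,k^{-n}\chi(y/k)\big],$$
where the bracket is zero for $k\le J/2$.

For each $y$ the correction is the second difference of a finitely supported sequence, so it changes neither the mass nor the mean. It vanishes unless $k\asymp y$ and $y>J/2$, and it is $O(k^{-1-\sigma})$ uniformly in $J$. By (5) we can fix $J$ so large that
$$|q_k^1(y)/p_k^0(y)-1|\le\min(\tfrac12,Cy^{-\sigma}). \tag{9}$$
Thus $q^1$ is a kernel. Its marginal is $w^1_k=w^0_k+D^2[\psi(k/J)U_k]$, so
$$\sum_k(j-k)_+(w_k-w_k^1)=0\qquad\text{for all integers }j\ge J. \tag{10}$$
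In particular $w^1_k=w_k$ for $k>J$.

**Step 2: correcting the remaining entries.** Fix $\varepsilon>0$ so small that $\tilde w=(w-\varepsilon w^1)/(1-\varepsilon)$ still satisfies (1). This is possible because $\tilde w$ and $w$ differ in only finitely many entries. Equation (10) also holds with $\tilde w$ in place of $w$.

For an integer $J'>J$ let
$$\rho(y)=\sum_{k\le J'}q_k^1(y),\qquad \bar y(y)=\rho(y)^{-1}\sum_{k\le J'}kq_k^1(y).$$
Let $\mu$ be the image of $\rho\,\nu$ under $\bar y$, and let $\mu'=\sum_{k\le J'}\tilde w_k\delta_k$. Both measures live on $[m,J']$. By (10) they have equal masses and first moments. Also
$$\int(j-x)_+d\mu=\int\Big(\sum_{k\le J'}(j-k)q^1_k(y)\Big)_+d\nu(y).$$

For integers $J\le j\le J'$, this is at most $\sum_k(j-k)_+w_k^1=\int(j-x)_+d\mu'$. For $j=m$ it vanishes. For each integer $m<j<J$, it tends to $\int(j-y)_+d\nu$ as $J'\to\infty$, by dominated convergence with majorant $\sum_k(j-k)_+q_k^1$. By (1), this limit is strictly less than $\sum_k(j-k)_+\tilde w_k$.

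So for large $J'$ the inequality in Strassen's theorem holds at all integers of $[m,J']$. Between consecutive integers its left side is convex and its right side is affine. Outside $[m,J']$ the two sides agree. The theorem therefore gives a family $\pi$.

Set $q_k^2=\rho\,\pi_k(\bar y)$ for $k\le J'$ and $q_k^2=q_k^1$ for $k>J'$. Then $q=\varepsilon q^1+(1-\varepsilon)q^2$ is a kernel with marginal $w$, and $q\ge\varepsilon p^0/2$. Furthermore
$$Z_0:=\int H(q|p^0)\,d\nu<\infty .$$
Indeed, the terms with $k>J'$ have an integrable sum by (9), since $2\sigma>n$. Each term with $k\le J'$ is at most $\rho\log(1/p_k^0)+p_k^0$, which is integrable by (4) and (9).

**Step 3: finite-dimensional minimization.** For $\beta$ supported in $\{m,\dots,K\}$, let $p^\beta$ and $F_0^\beta$ correspond to $a^0e^\beta$. Put
$$\Lambda_y(\beta)=\min_L\big(yL+\log F_0^\beta(L)\big)-\min_L\big(yL+\log F^0_0(L)\big).$$
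Then $\partial\Lambda_y/\partial\beta_k=p_k^\beta(y)$. Every probability vector $v$ with mean $y$ satisfies
$$\sum_kv_k\log\frac{p_k^\beta(y)}{p_k^0(y)}=\sum_kv_k\beta_k-\Lambda_y(\beta). \tag{11}$$
Consequently
$$Z(\beta):=\int H(q|p^\beta)\,d\nu=Z_0-\sum_k\beta_kw_k+\int\Lambda_y(\beta)\,d\nu .$$
The bounds (4) are locally uniform in $\beta$. Hence $Z$ is $C^1$, with $\partial Z/\partial\beta_k=M_k(a^0e^\beta)-w_k$.

Since $\varphi\ge0$, we have $q_k\log(1/p^\beta_k)\le H(q|p^\beta)+1$. Combining this with $q\ge\varepsilon p^0/2$, we see that $Z(\beta)\le Z_0$ implies
$$\int_Y|\log p_k^\beta|\,d\nu\le C_{k,Y}\qquad\text{for each compact interval }Y\subset(m,\infty), \tag{12}$$
with constants independent of $K$ and $\beta$.

For $k>m$, the quantity $D^2\log p_k^\beta(y)=D^2\log a_k^0+D^2\beta_k$ does not depend on $y$. So (12) gives $|D^2\beta_k|\le C_k$, again independently of $K$. As $\beta_{K+1}=\beta_{K+2}=0$, the set $\{Z\le Z_0\}$ is bounded.

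Thus $Z$ has a minimizer $\beta^K$. Writing $p^K=p^{\beta^K}$ and applying (11) with $v=p^K$, we obtain
$$\int p_k^K\,d\nu=w_k\quad(k\le K),\qquad\int H(p^K|p^0)\,d\nu=Z_0-Z(\beta^K)\le Z_0. \tag{13}$$

**Step 4: the limit $K\to\infty$.** Write
$$p_k^K(y)=p_m^K(y)\,a_k^K\,t_K(y)^{k-m},\qquad a^K_m=a^K_{m+1}=1.$$
The bounds on second differences show that each $\log a_k^K$ is bounded in $K$. The functions $\log p_m^K$ and $\log t_K=\log(p^K_{m+1}/p^K_m)$ are monotone in $y$, so (12) makes them locally uniformly bounded. By Helly's selection theorem, along a subsequence
$$p_k^K(y)\to p_k(y)=p_m(y)\,a_k\,t(y)^{k-m}>0\qquad\text{for all }k,y,$$
with $t(y)$ nondecreasing. The vectors $p^K(y)$ have mean $y$ and are therefore tight, so $\sum_kp_k(y)=1$. Fatou's lemma and Pinsker's inequality give
$$\int\|p(y)-p^0(y)\|_1^2\,d\nu\le2Z_0. \tag{14}$$

The function $t$ is not constant on any half-line. Otherwise $p_m$ would be a positive constant there while $p_m^0\to0$, contradicting (14). So for each $y$ there is $y_1>y$ with $t(y_1)>t(y)$. The bound
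$$p_k^K(y)\le p_m^K(y_1)^{-1}\big(t_K(y)/t_K(y_1)\big)^{k-m}$$
gives a uniform geometric tail for large $K$. Hence $p(y)$ has mean $y$.

Young's inequality $su\le\varphi(u)+e^s$ and (13) give, for all $s>0$ and $R>m$,
$$\int_R^\infty p_k^K\,d\nu\le\frac{Z_0}s+\frac{e^s}s\int_R^\infty p_k^0\,d\nu .$$
Choosing first $s$ and then $R$ large makes the right side arbitrarily small. Hence $\int p_k\,d\nu=w_k$ for every $k$.

**Step 5: asymptotics.** Let $\beta_k=\log(a_k/a_k^0)$. By (14), for each large $i$ there is $y_i\in[2^i,2^{i+1}]$ with $\|p(y_i)-p^0(y_i)\|_1\le C2^{-in/2}$. We have $p_k(y_i)/p^0_k(y_i)=e^{\beta_k-\ell_i(k)}$ for an affine function $\ell_i$. With $B_i=[2^i,2^{i+2}]$, (5) gives
$$\sum_{k\in B_i}|e^{\beta_k-\ell_i(k)}-1|\le C2^{i(1-n/2)}.$$

By Markov's inequality, the first and last thirds of $B_i\cap B_{i+1}$ each contain an integer at which both $\beta-\ell_i$ and $\beta-\ell_{i+1}$ are $O(2^{-in/2})$. So $\ell_{i+1}-\ell_i$ has constant term $O(2^{-in/2})$ and slope $O(2^{-i-in/2})$. Summing, $\ell_i$ converges to an affine function $\ell$, and $\ell_i-\ell=O(2^{-in/2})$ on $B_i$.

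Replace $a_k$ by $a_ke^{-\ell(k)}$. Each $p(y)$ is still proportional to $a_k$ times a geometric sequence, and now
$$\sum_{k\in B_i}|a_k/a_k^0-1|\le C2^{i(1-n/2)}.$$
Summing over these blocks, and using $\alpha>n/2$, gives $F_j=F_j^0(1+O(L^{n/2}))$ for $j=0,1,2$. In particular $\sum a_kt^k$ converges for $0\le t<1$ and diverges at 1. Therefore $p(y)=p^a(y)$ and $a_kI_k=w_k$.

It also follows that $W=W^0(1+O(L^{n/2}))$ and $I_k=I_k^0(1+O(k^{-n/2}))$. Finally,
$$a_k/a_k^0=(w_k/w_k^0)(I_k^0/I_k)=1+O(k^{-n/2}).\qquad∎$$

**Proposition 8.** Let $a\in\mathcal A'$ satisfy $d_k:=\log(w_k/M_k(a))=O(k^{-\sigma})$ with $\sigma\ge1$. Then $M(a^*)=w$ has a solution $a^*\in\mathcal A'$ with
$$\log(a_k^*/a_k)=O(k^{-\sigma+1/4}+k^{-n/2}).$$

*Proof.* If $\sigma>n/2$, apply Proposition 7. Otherwise choose $\sigma'\in(\sigma-\frac14,\sigma)$ such that $b\ne1$ on the line $\operatorname{Re}s=\sigma'$. Put
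$$R(u)=\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma'}\frac{b(s)}{1-b(s)}u^s\,ds,\qquad g(x)=\int_0^\infty R(u)\,d(ux)\,\frac{du}u ,$$
where $d(\cdot)$ is the step function of $(d_k)$.

A small shift of the contour gives $|R|+|uR'|\le Cu^{\sigma'}\min(u^\epsilon,u^{-\epsilon})$ for some $\epsilon>0$. Hence $|g|+|xg'|\le Cx^{-\sigma'}$. Comparing Mellin transforms of the convolution kernels gives $(1-T)(d+g)=d$.

Set $\beta_k=d_k+g(k)$ for $k>m$, and $\beta_m=0$. Then $\beta_k=O(k^{-\sigma'})$, and $\beta-(d+g)=O(x^{-\sigma'-1/2})$ on $(0,\infty)$. Thus $\beta-T\beta=d+O(x^{-\sigma'-1/2})$.

By Lemma 6, the sequence $ae^\beta\in\mathcal A'$ satisfies the hypothesis with $\sigma+\frac14$ in place of $\sigma$. After finitely many such steps, Proposition 7 applies. ∎

**Proof of Theorem 1.** The sequence $a_k=(\alpha)_k/k!$, $k\ge m$, satisfies the hypothesis of Proposition 8 with $\sigma=1$, by the error estimate following (3). Now apply Lemma 5. The argument also covers $X=\mathbb B^n$. ∎

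## 5. Uniqueness and non-uniqueness

**Lemma 9.** Under (U), the only zero of $1-b$ in $0\le\operatorname{Re}s<n$ is a simple zero at $s=0$.

*Proof.* Put $\lambda=s(n-s)$ and $\gamma_i=1/((\alpha+i)(\alpha+i-n))$. The product formula for $\Gamma$ gives
$$b(s)=\frac{1+\lambda/\alpha}{\prod_{i\ge0}(1+\lambda\gamma_i)},\qquad\gamma:=\sum_{i\ge0}\gamma_i=\frac1n\sum_{j=1}^n\frac1{\alpha-j}>\frac1\alpha .$$
So the zero at 0 is simple.

For $s=\sigma+i\zeta\neq0$ in the strip, write $\lambda=\lambda_1+i\lambda_2$. Then $\lambda_1=\sigma(n-\sigma)+\zeta^2>0$ and $\lambda_2^2=\zeta^2(n-2\sigma)^2\le n^2\lambda_1$. By conjugation we may assume $\lambda_2\ge0$.

If $\alpha\le n+1$, then $\gamma_0\ge1/\alpha$, so $|b(s)|<1$.

If $\lambda_2\le\lambda_1$, then $|b(s)|<1$ as well, because
$$\prod_i|1+\lambda\gamma_i|^2\ge1+2\lambda_1\gamma+|\lambda|^2\sum_i\gamma_i^2+4\lambda_1^2\sum_{i<l}\gamma_i\gamma_l\ge|1+\lambda\gamma|^2>|1+\lambda/\alpha|^2.$$

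In the remaining case $0<\lambda_2<n^2$, and (U) gives $n^2\gamma\le2\pi$. The function $A(x)=\arg(1+\lambda x)$ is strictly increasing and concave on $[0,\infty)$, with $A(0)=0$ and $A'(0)=\lambda_2$. Hence
$$0<A(1/\alpha)<A(\gamma)\le\sum_iA(\gamma_i)\le\lambda_2\gamma<2\pi .$$
So $b(s)$ is not a positive real number. ∎

**Proof of Theorem 2.** Existence was proved in §4. Let $a$ and $ae^\beta$ be two solutions in $\mathcal A$, so that $\beta_k\to0$. Fix $n/2<\sigma<\sigma_1<n$. We first show that $\beta_k=O(k^{-\sigma})$.

For $1\le v\le2$, Lemma 9 shows that $(v^{-s}-1)b(s)/(1-b(s))$ is holomorphic and exponentially decaying in a strip $-\epsilon\le\operatorname{Re}s\le\sigma_1$. It therefore equals $\int_0^\infty R_v(u)u^{-s}du/u$, where $|R_v(u)|\le C\min(u^{\sigma_1},u^{-\epsilon})$ uniformly in $v$. The bounded function $E=\beta-T\beta$ satisfies
$$\beta(vx)-\beta(x)=E(vx)-E(x)+\int_0^\infty R_v(u)E(ux)\frac{du}u. \tag{15}$$
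Indeed, both sides are multiplicative convolutions of $\beta$ with finite measures, and these measures have the same Mellin transform on $\operatorname{Re}s=0$.

For $N>1$ put $\rho(x)=\min(x,N)^{-\sigma}$ and
$$S=\sup_{x>0,\ 1\le v\le2}\frac{|\beta(vx)-\beta(x)|}{\rho(x)}<\infty .$$
We have $\rho(ux)\le\max(1,u^{-\sigma})\rho(x)$. Chaining dyadic steps gives
$$|\beta(ux)-\beta(x)|\le S\rho(x)(1+|\log_2u|)\max(1,u^{-\sigma}).$$

Insert this in (8), where now $\Delta=0$. By dominated convergence, $|E(x)|\le o(1)S\rho(x)$ as $x\to\infty$, with $o(1)$ independent of $N$. Since $E$ is bounded, for each $\delta>0$ we have $|E|\le(\delta S+C_\delta)\rho$ on $(0,\infty)$, with $C_\delta$ independent of $N$.

Then (15) gives $S\le C(\delta S+C_\delta)$. Taking $\delta$ small bounds $S$ independently of $N$. Thus $\beta(2x)-\beta(x)=O(x^{-\sigma})$. Since $\beta\to0$, it follows that $\beta_k=O(k^{-\sigma})$.

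Now let $p^\tau=p^{ae^{\tau\beta}}(y)$, and let $\|\cdot\|$ be the norm of $L^2(p^\tau)$. We have $\partial_\tau p_k^\tau=p_k^\tau(\beta_k-\ell(k))$ for an affine function $\ell$ depending on $\tau$ and $y$. Since mass and mean do not depend on $\tau$, the function $\beta-\ell$ is orthogonal to all affine functions. Hence
$$\sum_k\beta_k\,\partial_\tau p_k^\tau=\|\beta-\ell\|^2,\qquad\sum_k|\beta_k\,\partial_\tau p_k^\tau|\le\|\beta\|^2 .$$
Moreover
$$\int_0^1\!\!\int\|\beta\|^2d\nu\,d\tau=\int_0^1\sum_k\beta_k^2M_k(ae^{\tau\beta})\,d\tau<\infty,$$
because $2\sigma>n$. Fubini's theorem now gives
$$0=\sum_k\beta_k\big(M_k(ae^\beta)-M_k(a)\big)=\int_0^1\!\!\int\|\beta-\ell\|^2d\nu\,d\tau .$$
So $\beta$ is affine. Since it tends to 0, it vanishes. ∎

**Proof of Theorem 4.** For $\alpha=2n$, formula (7) shows that $b(s)\to(1+s/2)2^{-s}$ locally uniformly on $\mathbb C$ as $n\to\infty$.

The function $2^s-1-s/2$ is not a polynomial times an exponential, so it has infinitely many zeros by Hadamard's factorization theorem. At these zeros $2^{\operatorname{Re}s}=|1+s/2|$, so one of them has real part greater than 1. By Hurwitz's theorem, for all large $n$ there is $s_0$ with
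$$b(s_0)=1,\qquad1<\sigma_0:=\operatorname{Re}s_0<n/2 .$$

Let $a\in\mathcal A'$ be the solution constructed in §4. For $c\in\mathbb R$ put $\beta_k=c\operatorname{Re}k^{-s_0}$ for $k>m$, and $\beta_m=0$. The operator $T$ fixes $\operatorname{Re}x^{-s_0}$, and $\beta(x)-c\operatorname{Re}x^{-s_0}=O(x^{-\sigma_0-1/2})$ on $(0,\infty)$. Lemma 6 therefore gives
$$\log\big(M_k(ae^\beta)/w_k\big)=O(k^{-\sigma_0-1/2}).$$
By Proposition 8 there is a solution $a^c\in\mathcal A'$ with
$$\log(a_k^c/a_k)=c\operatorname{Re}k^{-s_0}+O(k^{-\sigma_0-1/4}+k^{-n/2}).$$
The error is $o(k^{-\sigma_0})$, whereas $\limsup_k k^{\sigma_0}|\operatorname{Re}k^{-s_0}|=1$. So different values of $c$ give different solutions, and by Lemma 5 different metrics. ∎

## 6. Smooth solutions: proof of Theorem 3

Let $\alpha>n$ be an integer, and consider a solution with $f\in C^\infty(0,1]$. Equivalently, $L^\alpha F_0$ is smooth up to $L=0$. Call a function *flat* if its Taylor series at 0 vanishes.

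Step 1 uses the absence of logarithmic terms, as in [GL] and [BEY]. Steps 2 and 3 eliminate the flat remainder that [BEY] left open.

Let $\mathcal S$ be the class of smooth functions $g$ on $[0,\infty)$ for which there is a $c$ with $g^{(j)}=O(e^{cL})$ for all $j$. Their Laplace transforms $\hat g$ are exactly the functions that are holomorphic in some right half-plane and have there a uniform asymptotic expansion $\sum_{j\ge0}g_jz^{-j-1}$ as $|z|\to\infty$. In that case $g_j=g^{(j)}(0)$. One direction is integration by parts. For the other, subtract partial sums and use Laplace inversion.

**Step 1: a flat remainder.** The weight $W$ is $L^{\alpha-n-1}$ times a smooth function near $L=0$, and $t^mW$ is analytic at $t=0$. So $W\in\mathcal S$ and $\hat W(z)\sim\alpha^n\Gamma(\alpha-n)z^{n-\alpha}$. Hence
$$\kappa P/\hat W=Q+\hat g,$$
where $g\in\mathcal S$ and $Q$ is a polynomial with leading term $z^{\alpha-1}/\Gamma(\alpha)$. For $K$ large and $k\ge K$ we have $a_k=Q(k)+\hat g(k)$, and
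$$\sum_{k\ge K}\hat g(k)e^{-kL}=\int_0^\infty g(x)\frac{e^{-K(x+L)}}{1-e^{-(x+L)}}\,dx .$$
It follows that
$$F_0(L)=A(L)+\int_0^1\frac{g(x)}{x+L}\,dx, \tag{16}$$
where $A$ is meromorphic near 0 and $A\sim L^{-\alpha}$.

If $g_jx^j$ were the first nonzero Taylor term of $g$, the integral in (16) would be a polynomial plus $-g_j(-L)^j\log L+O(L^j)$. This contradicts the smoothness of $L^\alpha F_0$. So $g$ is flat.

The proper rational function $\kappa P/Q$ is the Laplace transform of an exponential polynomial $W_*$, which is entire. Put $h=W-W_*\in\mathcal S$. Then $\hat h=-\hat W\hat g/Q$, so $h$ is flat. Also $-Q/\hat W=c_*z^r(1+\hat\xi)$ for a real $c_*\ne0$ and some $\xi\in\mathcal S$, where $r=2\alpha-n-1$ as before. Therefore
$$g^{(j)}(x)=c_*\Big(h^{(r+j)}(x)+\int_0^x\xi(x-x')\,h^{(r+j)}(x')\,dx'\Big),\qquad j\ge0. \tag{17}$$

**Step 2: a jump equation.** Extended by zero to $x<0$, the function $g$ is smooth. By the Plemelj formulas, the integral in (16) is holomorphic in a small disc slit along the negative axis, and smooth on each of the closed upper and lower half-discs. Its jump at $L=-x$ is $-2\pi i\,g(x)$.

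After shrinking the disc, $L^\alpha F_0$ has no zeros there. So $W$ and $h$ are also holomorphic in the slit disc and smooth on each closed half-disc. By the Cauchy–Riemann equations, $h$ is flat at 0 on each half-disc.

Put $h_\pm(x)=h(xe^{\pm i\pi})$. At $L=-x$, both boundary values of $F_j$ have the form $(-x)^{-\alpha-j}((\alpha)_j+O(x))$, and their difference is $-2\pi i\,g^{(j)}(x)$. Integrate $d\Psi$ along the segment joining the two boundary values of $(F_0,F_1,F_2)$. Since $W_*$ has no jump, we get, as in (6),
$$h_+(x)-h_-(x)=-2\pi i\sum_{j=0}^2(-x)^{r+j}(c_j+O(x))\,g^{(j)}(x).$$

Let $\theta=x\,d/dx$ and $d=r+2$. Substituting (17) gives, for small $x>0$,
$$\frac{h_+-h_-}{2i}=\Pi(\theta)h+\mathcal R,\qquad|\mathcal R(x)|\le C\sum_{l=r}^dx^l\Big(x|h^{(l)}(x)|+\int_0^x|h^{(l)}|\Big). \tag{18}$$
Here $\Pi$ is a real polynomial. Its degree is exactly $d$, because $c_*c_2\neq0$.

**Step 3: a Carleman estimate.** Let $\delta>0$ be small. Let $\chi$ be a smooth cutoff equal to 1 on $[0,\delta]$ and supported in $[0,2\delta)$. Put
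$$u=\chi h,\qquad v=\chi\,\frac{h_+-h_-}{2i}-\Pi(\theta)u .$$
For $s=N+i\zeta$ with $N$ large, write
$$\tilde u(s)=\int_0^\infty u\,x^{-s}\frac{dx}x,\qquad\|u\|_N^2=\int_0^\infty|u|^2x^{-2N}\frac{dx}x=\frac1{2\pi}\int_{\mathbb R}|\tilde u(s)|^2d\zeta .$$
All norms below are finite by flatness. Constants $C$ are independent of $N$ and $\delta$, and constants $C_\delta$ are independent of $N$.

For $|\phi|\le\pi$ let $V(s,\phi)=\int_0^\infty\chi(x)h(xe^{i\phi})x^{-s}dx/x$. Holomorphy and integration by parts give
$$\partial_\phi V=isV-i\int_0^\infty(\theta\chi)(x)\,h(xe^{i\phi})\,x^{-s}\frac{dx}x .$$
After $d+1$ further integrations by parts, the last integral is bounded by $C_\delta\delta^{-N}|s|^{-d-1}$. Solving this differential equation from $\phi=0$ to $\phi=\pm\pi$ yields
$$\big|\tilde v(s)-(\sin\pi s-\Pi(s))\tilde u(s)\big|\le C_\delta\,\delta^{-N}e^{\pi|\zeta|}|s|^{-d-1}. \tag{19}$$

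Now restrict $N$ to large elements of $\mathbb Z+\frac12$ for which $\sin\pi N$ and the leading coefficient of $\Pi$ have opposite signs. Then $\sin\pi s=\sin\pi N\cosh\pi\zeta$, and
$$|\sin\pi s-\Pi(s)|\ge C^{-1}\big(|s|^d+e^{\pi|\zeta|}\big). \tag{20}$$
To see this for $|\zeta|\le N/(2d)$, note that $|\arg s^d|\le\frac12$. So $\operatorname{Re}(-\Pi(s))$ has size comparable to $|s|^d$ and the same sign as $\sin\pi s$. For $|\zeta|>N/(2d)$, the term $\cosh\pi\zeta$ dominates both $|\Pi(s)|$ and $|s|^d$.

From (19) and (20) we get $|s|^d|\tilde u|\le C|\tilde v|+C_\delta\delta^{-N}|s|^{-1}$. The function $v$ equals $\mathcal R$ on $(0,\delta]$, is bounded on $[\delta,2\delta]$, and vanishes beyond. Hence
$$\|\theta^du\|_N\le C\|\mathcal R\,\mathbf 1_{(0,\delta]}\|_N+C_\delta\delta^{-N}.$$
For $l\le d\le N$, Hardy's inequality and Plancherel's theorem give
$$\Big\|x^{l-1}\int_0^x|u^{(l)}|\Big\|_N\le\|x^lu^{(l)}\|_N\le C\|\theta^du\|_N .$$
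Since $u=h$ on $(0,\delta]$, (18) implies $\|\mathcal R\,\mathbf 1_{(0,\delta]}\|_N\le C\delta\|\theta^du\|_N$.

Fix $\delta$ small enough to absorb this term. Then $\|\theta^du\|_N\le C_\delta\delta^{-N}$ for arbitrarily large $N$, which forces $\theta^dh=0$ on $(0,\delta)$. So $h$ is a polynomial in $\log x$ there. Being flat, it vanishes there. As $h$ is real-analytic on $(0,\infty)$, we conclude that $h\equiv0$. By (17), $g\equiv0$.

**Step 4: identifying $F$.** Now $a_k=Q(k)$ for large $k$. Thus $F(t)=S(t)(1-t)^{-\alpha}$ for a polynomial $S$ with $S(1)=1$.

Suppose $S$ had a zero $e^{-L_0}\neq0$. At $L_0\in\mathbb C$ the function $y=-F_0'/F_0$ would have a simple pole, so $W=-y^{n-1}y'/F_0$ would have a pole. But $W=W_*$ is entire. Therefore
$$F(t)=t^m(1-t)^{-\alpha}.$$

This $F$ has $f\in C^\infty(0,1]$, and it remains to decide when it is balanced. Here $y=m+\alpha t/(1-t)$, and the beta integral gives
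$$M_k=\kappa\sum_{l=0}^{n-1}\binom{n-1}l\Big(\frac m\alpha\Big)^l(\alpha-n)_l\,(k-m+1)_{n-1-l}.$$
On $\mathbb B^n$, where $m=0$, this equals $w_k$.

On $\mathbb M^n$, Vandermonde's identity gives
$$w_k=\kappa\sum_{l=0}^{n-1}\binom{n-1}l\frac{(m)_l+(m-1)_l}2\,(k-m+1)_{n-1-l}.$$
So the metric is balanced if and only if
$$\Big(\frac m\alpha\Big)^l(\alpha-n)_l=\frac{(m)_l+(m-1)_l}2\qquad(1\le l\le n-1).$$
The equation for $l=1$ says $\alpha=2mn$, and in particular $m\ge1$. For $n=2$ this is the only condition. For $n\ge3$, the equation for $l=2$ becomes
$$\Big(m-\frac12\Big)\Big(m-\frac12+\frac1{2n}\Big)=m^2,$$
which is false because both factors lie in $(0,m)$. ∎
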